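# A short variational proof of the global propagation of singularities for Hamilton–Jacobi equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albano, Cannarsa, Cheng and Mendico proved that the singular set of a semiconcave solution of $\frac12|Du|^2+V=0$ on the torus is invariant under the generalized gradient flow. We give a one-page proof from textbook properties of concave functions. It compares the action of a trajectory with that of finitely many explicit competitors and averages. The proof needs only $V\in C^1$ and gives a sharp quantitative estimate. The method also extends to Tonelli Hamiltonians of class $C^3$, stationary or time-dependent.

## 1. Introduction

A function $u$ on a convex open set $\Omega\subset\mathbb R^d$ is *$C$-semiconcave*, where $C\ge0$, if $u-\frac C2|x|^2$ is concave. A function on $\mathbb T^d$ is semiconcave if its periodic lift is. We write $D^+u(x)$ for the superdifferential and $\operatorname{Sing}(u)$ for the set where $u$ is not differentiable. A *trajectory* of the generalized gradient flow is a Lipschitz curve $\gamma$ with
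$$\dot\gamma(t)\in D^+u(\gamma(t))\quad\text{for a.e. }t.$$

**Theorem A** (Albano–Cannarsa–Cheng–Mendico [3, §4]). *Let $V\in C^2(\mathbb T^d)$ and let $u$ be a semiconcave viscosity solution of*
$$\tfrac12|Du|^2+V=0. \tag{HJ}$$
*A trajectory that starts in $\operatorname{Sing}(u)$ stays in $\operatorname{Sing}(u)$ for all $t\ge0$.*

### Previous results

Local propagation is due to Albano and Cannarsa [2]; see also Cannarsa and Yu [10]. Global propagation was proved for Riemannian distance functions in [4], and for a class of evolution equations in [8]. Theorem A was announced by Albano [1], with a gap that was filled in [3]. I know of two complete proofs.

* The proof in [3] differentiates the equation by Alexandrov's theorem and derives a refined Hessian bound. It then mollifies $u$, proves strong convergence of the approximate velocities, and passes to the limit in an energy inequality. It also uses local propagation [2] and the invariance of the cut locus [5].
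* The shorter proof of Cannarsa, Cheng, Hong and Wei [6] also covers magnetic systems on closed manifolds. It reduces the problem to an eikonal equation by a change of metric on $\{V<0\}$ and a reparametrization of the flow. It then uses Alexandrov's theorem, the adapted mollifiers of [10], a Gronwall estimate for the smoothed flows, and a compactness and uniqueness argument.

For general Tonelli Hamiltonians, the cut locus, which contains $\operatorname{Sing}(u)$, is known to be invariant [5, 7]. The corresponding statement for $\operatorname{Sing}(u)$ is posed as an open problem in the introductions of [5] and [6].

### What is new

Define the *energy defect*
$$E(x)=-\min_{p\in D^+u(x)}\Big(\tfrac12|p|^2+V(x)\Big).$$
It is positive exactly on $\operatorname{Sing}(u)$, as we check below.

**Theorem 1.** *Let $\Omega\subset\mathbb R^d$ be open and convex, and let $V\in C^1(\Omega)$. Let $u$ be $C$-semiconcave and satisfy (HJ) wherever it is differentiable. Then every trajectory $\gamma:[0,T]\to\Omega$ satisfies*
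$$E(\gamma(T))\ \ge\ e^{-2CT}E(\gamma(0)).$$
*In particular, $\gamma(0)\in\operatorname{Sing}(u)$ implies $\gamma(T)\in\operatorname{Sing}(u)$.*

A viscosity solution satisfies its equation wherever it is differentiable. So Theorem A follows by lifting to $\Omega=\mathbb R^d$.

The main contribution is the proof, which is entirely contained in Section 2. It uses no second derivatives, approximation, change of metric or earlier propagation theorem. It does not need uniqueness or right differentiability of trajectories, and critical points need no separate treatment.

The remaining sections are complements. Section 3 shows that the factor $2$ is optimal and that the theorem fails for Lipschitz $V$. Section 4 recovers the long-time conclusions of [3]. Section 5 answers the question of [5, 6] for Hamiltonians of class $C^3$.

Several ingredients are borrowed. Tracking the energy along the flow is the strategy of [1, 3, 4, 8, 10]. Reading $\int E$ as an excess of action is related to [5, 12]. Writing the momentum in a shock as an average of incoming momenta is central to [11]. The competitors are of the kind used to prove semiconcavity of value functions [9]. The step that I believe is new is to average their actions with the weights of those momenta.

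## 2. Proof of Theorem 1

We use two standard facts about a $C$-semiconcave function [9, Theorem 2.1.7, Propositions 3.3.1 and 3.3.4, Theorem 3.3.6]. Neither involves an equation.

**(F1)** The function $u$ is locally Lipschitz. The map $D^+u$ has nonempty values, is locally bounded and has closed graph. The set $D^+u(x)$ is a singleton exactly when $u$ is differentiable at $x$. For $p\in D^+u(x)$ and $y\in\Omega$,
$$u(y)\le u(x)+p\cdot(y-x)+\tfrac C2|y-x|^2 .$$

**(F2)** $D^+u(x)$ is the convex hull of the *reachable gradients* at $x$. These are the limits of $Du(x_n)$ along points of differentiability $x_n\to x$.

By (HJ), the reachable gradients at $x$ lie on the sphere $|p|^2=-2V(x)$. Hence $D^+u(x)$ lies in the corresponding closed ball, and it contains a point off the sphere exactly when it is not a singleton. Thus $E\ge0$ and $\{E>0\}=\operatorname{Sing}(u)$. Since $D^+u$ is locally bounded with closed graph, $E$ is upper semicontinuous.

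### Step 1. Two action inequalities

Let $\xi:[0,h]\to\Omega$ be Lipschitz, with action
$$A(\xi)=\int_0^h\Big(\tfrac12|\dot\xi|^2-V(\xi)\Big)\,ds .$$
For $q\in D^+u(\xi(s))$, the function $r\mapsto u(\xi(r))-q\cdot\xi(r)-\frac C2|\xi(r)-\xi(s)|^2$ has a maximum at $r=s$, by (F1). Therefore, for a.e. $s$,
$$(u\circ\xi)'(s)=q\cdot\dot\xi(s)\qquad\text{for all }q\in D^+u(\xi(s)). \tag{1}$$
The right side is at most $\frac12|\dot\xi|^2+\frac12|q|^2\le\frac12|\dot\xi|^2-V(\xi)$. For the trajectory $\gamma$ we may take $q=\dot\gamma$, and the right side becomes $|\dot\gamma|^2\ge\frac12|\dot\gamma|^2-V(\gamma)-E(\gamma)$. Integrating gives
$$u(\xi(h))-u(\xi(0))\le A(\xi),\qquad u(\gamma(h))-u(\gamma(0))\ge A(\gamma)-\int_0^hE(\gamma)\,ds. \tag{2}$$

### Step 2. Averaging over competitors

Let $x=\gamma(0)$ and let $p$ be the element of least norm in $D^+u(x)$. By (F2), $p=\sum\lambda_ip_i$ is a finite convex combination of reachable gradients. Put $w_i=p_i-p$. Since $|p_i|^2=-2V(x)$,
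$$\sum\lambda_iw_i=0,\qquad \sum\lambda_i|w_i|^2=\sum\lambda_i\,p_i\cdot w_i=\sum\lambda_i|p_i|^2-|p|^2=2E(x). \tag{3}$$

For small $h>0$, consider the curves
$$\xi_i(s)=\gamma(s)+(s-h)w_i,\qquad 0\le s\le h,$$
which run from $x-hw_i$ to $\gamma(h)$. Use (F1), and then subtract the two inequalities in (2):
$$h\,p_i\cdot w_i-\tfrac C2h^2|w_i|^2\ \le\ u(x)-u(x-hw_i)\ \le\ A(\xi_i)-A(\gamma)+\int_0^hE(\gamma)\,ds. \tag{4}$$
Since $V\in C^1$,
$$A(\xi_i)-A(\gamma)=\tfrac h2|w_i|^2+w_i\cdot\int_0^h\big(\dot\gamma-(s-h)DV(\gamma)\big)\,ds+o(h^2).$$
The last integral does not depend on $i$, so its contribution vanishes when we average with the weights $\lambda_i$. By (3), the average of (4) is
$$(2h-Ch^2)E(x)\le hE(x)+\int_0^hE(\gamma)\,ds+o(h^2).$$
The same argument applies from any starting time. So $f=E\circ\gamma$ satisfies, for every $t\in[0,T)$,
$$\int_0^hf(t+s)\,ds\ \ge\ (h-Ch^2)f(t)+o(h^2)\qquad(h\downarrow0). \tag{5}$$

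### Step 3. Conclusion

We may assume $f(0)>0$. Fix $k>2C$. The upper semicontinuous function $e^{kt}f(t)$ attains its maximum over $[0,T]$ at some $t$, and $f(t)>0$. If $t<T$, then $f(t+s)\le e^{-ks}f(t)$ for small $s\ge0$, so
$$\int_0^hf(t+s)\,ds\le\big(h-\tfrac k2h^2\big)f(t)+O(h^3).$$
This contradicts (5). Hence $t=T$, and $e^{kT}f(T)\ge f(0)$. Let $k\downarrow2C$. ∎

## 3. Sharpness

In both examples, $(x,y)$ denotes a point of the plane.

**The factor $2$ cannot be lowered.** On $\Omega=(0,\infty)\times(-1,1)$, put $a=\varepsilon e^{-x}$ with $\varepsilon>0$, and let
$$u=x+\tfrac12y^2-a|y|,\qquad V=-\tfrac12(1+a^2)(1+y^2).$$
The function $u$ is the minimum of the two smooth functions $x+\frac12y^2\pm ay$, whose Hessians are at most $(1+2\varepsilon)I$. So we may take $C=1+2\varepsilon$. Off the axis $y=0$,
$$|Du|^2=(1+a|y|)^2+(|y|-a)^2=-2V.$$
On the axis, $D^+u=\{1\}\times[-a,a]$ and $E=a^2/2$. Thus $\gamma(t)=(1+t,0)$ is a trajectory with $E(\gamma(t))=e^{-2t}E(\gamma(0))$, while $C\to1$ as $\varepsilon\to0$.

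**Theorem A fails for Lipschitz potentials.** On $(\mathbb R/2\pi\mathbb Z)^2$, let
$$u=\sin x-\sin^2x\,|\sin y|,\qquad V=-\tfrac12\Big(\cos^2x\,\big(1-2\sin x\,|\sin y|\big)^2+\sin^4x\,\cos^2y\Big).$$
Then $V$ is Lipschitz and $\max V=0$. The function $u$ is a minimum of two smooth functions, so it is semiconcave. It satisfies (HJ) wherever it is differentiable, so by (F2) and convexity it is a viscosity solution. Moreover,
$$D^+u(x,0)=\{\cos x\}\times[-\sin^2x,\sin^2x].$$
The trajectory $(x(t),0)$ with $\dot x=\cos x$ and $x(0)=-\pi/4$ starts at a singular point. It reaches the origin in finite time, and $u$ is differentiable there.

## 4. Long-time behavior

Theorem A is used in [3] to describe trajectories as $t\to\infty$. We recover that description here. Parts (a) and (b) below give true limits where [3] gives limits in density. The argument for them is the classical one behind LaSalle's principle.

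Put $\operatorname{Crit}(u)=\{x:0\in D^+u(x)\}$. An *occupational measure* of $\gamma$ is a weak limit of $\frac1T\int_0^T\delta_{\gamma(t)}\,dt$ along a sequence $T\to\infty$.

**Corollary 2.** *Let $u$ be semiconcave on $\mathbb T^d$ and let $\gamma:[0,\infty)\to\mathbb T^d$ be a trajectory.*

*(a) We have $\operatorname{dist}(\gamma(t),\operatorname{Crit}(u))\to0$.*

*Suppose also that $u$ solves (HJ), with $V\in C^1$ and $\max V=0$. Put $\mathcal A=\{V=0\}$ and $\delta=-\min V$.*

*(b) Either $\gamma$ never meets $\operatorname{Sing}(u)$ and $\operatorname{dist}(\gamma(t),\mathcal A)\to0$, or $\gamma$ stays in $\operatorname{Sing}(u)$ from some time on.*

*(c) The following are equivalent, and they imply the second alternative in (b):*

1. *Some occupational measure $\mu$ satisfies $\int V\,d\mu<0$.*
2. *For some $\varepsilon>0$, the set $\{t:\operatorname{dist}(\gamma(t),\mathcal A)\ge\varepsilon\}$ has positive upper density.*
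3. *We have $\delta>0$ and, for some $\eta>0$, the set $\{t:E(\gamma(t))\ge\eta\}$ has upper density at least $\eta/\delta$.*

*Proof.* Suppose $g\ge0$ is lower semicontinuous on $\mathbb T^d$ and $\int_0^\infty g(\gamma)\,dt<\infty$. Then $Z=\{g=0\}$ is nonempty, and $g$ has a positive lower bound on $\{\operatorname{dist}(\cdot,Z)\ge\varepsilon\}$. Since $\gamma$ is Lipschitz, $\operatorname{dist}(\gamma(t),Z)\ge2\varepsilon$ forces $\int_t^\infty g(\gamma)\,ds\ge c_\varepsilon>0$. Hence $\operatorname{dist}(\gamma(t),Z)\to0$.

Let $m(x)=\min\{|p|^2:p\in D^+u(x)\}$. By (1), which uses only semiconcavity,
$$\int_0^\infty m(\gamma)\,dt\le\int_0^\infty|\dot\gamma|^2\,dt\le\max u-\min u.$$
Taking $g=m$ gives (a). If $\gamma$ avoids $\operatorname{Sing}(u)$, then $-2V=m$ along $\gamma$, and we may take $g=-V$. Otherwise Theorem 1 applies. This proves (b).

For (c), let $\ell=\limsup_{T\to\infty}\frac1T\int_0^T-V(\gamma)\,dt$. By weak compactness, condition 1 is equivalent to $\ell>0$. So is condition 2, because $-V$ is continuous, nonnegative and zero exactly on $\mathcal A$.

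Since $-V-E=m/2$ is integrable along $\gamma$, the number $\ell$ is also the upper mean of $E(\gamma)$. As $0\le E\le\delta$, the upper density $\rho_\eta$ of $\{t:E(\gamma(t))\ge\eta\}$ satisfies
$$\eta\rho_\eta\le\ell\le\eta+\delta\rho_\eta .$$
Thus condition 3 implies $\ell>0$, and the converse follows with $\eta=\ell/2$. Finally, condition 3 forces $\gamma$ to meet $\operatorname{Sing}(u)$. ∎

## 5. General Hamiltonians

Write $X=(t,x)$ and let $U\subset\mathbb R\times\mathbb R^d$ be open. Let $H\in C^3(U\times\mathbb R^d)$ be superlinear in $p$, with $H_{pp}>0$. Its Legendre transform $L(X,v)$ is then $C^3$, with $L_{vv}>0$. At $v=H_p(X,p)$ we have
$$L=p\cdot v-H,\qquad L_v=p,\qquad L_X=-H_X.$$

**Theorem 3.** *Let $u$ be locally semiconcave on $U$ and satisfy $u_t+H(t,x,D_xu)=0$ wherever it is differentiable. Let $\Gamma(t)=(t,\gamma(t))$, $a\le t\le b$, be a Lipschitz curve in $U$ such that, for a.e. $t$,*
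$$\dot\gamma(t)=H_p(\Gamma(t),q)\quad\text{for some }(\sigma,q)\in D^+u(\Gamma(t)). \tag{6}$$
*Put $E(X)=-\min\{\tau+H(X,p):(\tau,p)\in D^+u(X)\}$. Then there is $K\ge0$ such that*
$$E(\Gamma(t))\ge e^{-2K(t-a)}E(\Gamma(a))\qquad(a\le t\le b).$$
*In particular, if $\Gamma(a)$ is singular, so is every $\Gamma(t)$.*

*Proof.* Reachable gradients satisfy $\tau=-H(X,p)$, and $H$ is strictly convex in $p$. So, as before, $E$ is nonnegative, upper semicontinuous, and positive exactly on $\operatorname{Sing}(u)$.

Apply (1) in space-time, together with Fenchel's inequality, which is an equality for the $q$ in (6). For every Lipschitz curve $\xi$ with graph in $U$, we get almost everywhere
$$\frac d{ds}u(s,\xi)\le L(s,\xi,\dot\xi),\qquad \frac d{ds}u(\Gamma)\ge L(\Gamma,\dot\gamma)-E(\Gamma). \tag{7}$$

By Step 3, it suffices to prove (5) for $f=E\circ\Gamma$, with $C$ replaced by a constant $K$ independent of $t$. The curve $\Gamma$ is compact, and all momenta and velocities below lie in fixed balls. So the local semiconcavity constant $C$ and the positive constants $c,M,K$ below can be chosen independently of $t$.

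Translate the time under consideration to $0$, and put $X=(0,x)=\Gamma(0)$. Let $(\tau,p)$ attain the minimum defining $E(X)$. Write it as a convex combination $\sum\lambda_i(\tau_i,p_i)$ of reachable gradients. Uniform convexity gives
$$E(X)=\sum\lambda_iH(X,p_i)-H(X,p)\ \ge\ c\sum\lambda_i|p_i-p|^2. \tag{8}$$
Put $v=H_p(X,p)$ and $v_i=H_p(X,p_i)$, and define
$$G(q)=C|v-H_p(X,q)|^2-H_X(X,q)\cdot\big(1,\,2v-H_p(X,q)\big).$$
Since $H\in C^3$, the function $G$ is $C^2$. In its Taylor expansion at $p$ the linear terms average to zero, so (8) gives
$$\sum\lambda_iG(p_i)\le G(p)+2KE(X). \tag{9}$$

Let $z(s)=\gamma(s)-x-sv$ and $J=\int_0^h|\dot z|\,ds$. Then $|z(s)|\le J=O(h)$ on $[0,h]$. We write $R$ for any quantity that is $O(hJ+h^3)$, and we bound
$$\Delta=u(\Gamma(h))-u(X)-h\tau-p\cdot(\gamma(h)-x)$$
from both sides.

*Upper bound.* Take the competitors $\xi_i(s)=\gamma(h)+(s-h)v_i$. They satisfy
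$$\xi_i(s)-x=hv+(s-h)v_i+z(h).$$
By (F1),
$$u(0,\xi_i(0))-u(X)\le p_i\cdot(\gamma(h)-x-hv_i)+\tfrac C2h^2|v-v_i|^2+R.$$
By (7) and Taylor's formula for $L(\cdot,v_i)$ at $X$,
$$u(\Gamma(h))-u(0,\xi_i(0))\le hL(X,v_i)+\tfrac{h^2}2L_X(X,v_i)\cdot(1,2v-v_i)+R.$$
Add these inequalities and use $L(X,v_i)=p_i\cdot v_i+\tau_i$:
$$u(\Gamma(h))-u(X)\le h\tau_i+p_i\cdot(\gamma(h)-x)+\tfrac{h^2}2G(p_i)+R.$$
Averaging and using (9), we obtain
$$\Delta\le\tfrac{h^2}2G(p)+Kh^2E(X)+R. \tag{10}$$

*Lower bound.* Uniform convexity of $L$ in the velocity gives
$$L(\Gamma,\dot\gamma)\ge L(\Gamma,v)+L_v(\Gamma,v)\cdot\dot z+c|\dot z|^2.$$
We have $L(X,v)=p\cdot v+\tau+E(X)$ and $L_X(X,v)\cdot(1,v)=G(p)$. Hence, for $0\le s\le h$,
$$L(\Gamma(s),v)=p\cdot v+\tau+E(X)+sG(p)+O(J+h^2),\qquad L_v(\Gamma(s),v)=p+O(h).$$
Integrate the second inequality in (7) and use $\int_0^h|\dot z|^2\,ds\ge J^2/h$:
$$\Delta\ge hE(X)-\int_0^hE(\Gamma)\,ds+\tfrac{h^2}2G(p)+\frac{cJ^2}h+R. \tag{11}$$

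Together, (10) and (11) give
$$\int_0^hE(\Gamma)\,ds\ge(h-Kh^2)E(X)+\frac{cJ^2}h-MhJ-Mh^3.$$
Since $cJ^2/h-MhJ\ge-M^2h^3/(4c)$, this is the required form of (5). ∎

Now let $H$ be a Tonelli Hamiltonian on the cotangent bundle of a closed smooth manifold, and let $u$ be a semiconcave viscosity solution of $H(x,Du)=0$. A point is a *cut point* if there is no $T>0$ and no $C^1$ curve $\xi$ starting there with
$$u(\xi(T))-u(\xi(0))=\int_0^TL(\xi,\dot\xi)\,ds.$$

**Corollary 4.** *Suppose $H\in C^3$. Let $\gamma$ be a locally Lipschitz curve on $[0,\infty)$ with $\dot\gamma\in H_p(\gamma,D^+u(\gamma))$ almost everywhere. If $\gamma(0)$ is a singular point or a cut point, then $\gamma(t)\in\operatorname{Sing}(u)$ for all $t>0$.*

*Proof.* Suppose $\gamma(T)\notin\operatorname{Sing}(u)$ for some $T>0$. Split $\gamma|_{[0,T]}$ into finitely many arcs, each lying in a chart, and regard $u$ as a function of $(t,x)$. Theorem 3 shows that no point of $\gamma([0,T])$ is singular. In particular, $\gamma(0)$ is not singular.

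By (F1), $Du\circ\gamma$ is continuous on $[0,T]$. So $\gamma$ is $C^1$ there, and
$$(u\circ\gamma)'=L(\gamma,\dot\gamma)+H(\gamma,Du(\gamma))=L(\gamma,\dot\gamma).$$
Hence $\gamma(0)$ is not a cut point either. ∎

These curves include the strict singular characteristics of [5, 6], for which the momentum minimizes $H$ over $D^+u$. Corollary 4 therefore answers the question posed there when $H\in C^3$. The question is asked for $H\in C^2$. Our proof uses the third derivative in (9), and does not settle the case of general $C^2$ Hamiltonians.
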